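\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rand}{\mathcal{R}^{\mathrm{rand}}}
\newcommand{\Det}{\mathcal{R}^{\mathrm{det}}}
\newcommand{\Cop}{\mathcal{R}^{\mathrm{copies}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof that randomness has limited power\\ in unit-demand mechanism design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chawla, Malec and Sivan proved that when a unit-demand agent has independent values for the items on sale, lotteries earn at most $4$ times as much as item prices. Jin and Lu later lowered the factor to $3$. We give an elementary, self-contained proof of the factor $3$ that takes about a page. It compares both kinds of mechanism with a single number, and needs no virtual values, ironing, duality or optimal auction theory. The same argument gives the other upper bounds of Chawla, Malec and Sivan. For additive values the factor drops from $8$ to $6$. For many agents under matching and matroid constraints, the factors $33.75$ and $40$ both drop to $4$.
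\end{abstract}

\section{Introduction}

A seller's revenue depends on what she may put on the menu. If she has one item, and the buyers' values are drawn independently from known distributions, Myerson~\cite{Mye81} showed that she never needs to toss a coin. This fails with several items, even for one ``unit-demand'' agent who wants at most one of them. In an example of Thanassoulis~\cite{Tha04}, two items have independent values uniform on $[5,6]$. The seller improves on the best item prices by also offering, at a small discount, a fair lottery between the two items. \emph{How large can the gain from such lotteries be?}

For arbitrarily correlated values it is unbounded~\cite{BCKW10}. The main theorem of Chawla, Malec and Sivan~\cite{CMS10} is that for independent values it is at most a factor of $4$. They obtain this by showing that lotteries earn at most twice the revenue of Myerson's auction among ``copies'' of the agent, one for each item. They extend the theorem to a model of positive correlation and to many agents. This paper gives a simpler proof of all these statements.

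\subsubsection*{Our results and techniques}

Suppose that the seller had to pay $\tau\ge0$ for making a sale. Let $r_j(\tau)=\sup_p\,(p-\tau)\Pr[v_j>p]$ be her best profit from pricing item $j$ alone. We prove directly that
\[
\text{optimal lottery revenue}\le\tau+2\sum_j r_j(\tau),
\qquad
\text{optimal pricing revenue}\ge\min\Bigl\{\tau,\sum_j r_j(\tau)\Bigr\}.
\]
Choosing $\tau$ so that $\tau=\sum_j r_j(\tau)$ gives a ratio of $3$. The whole proof consists of Lemmas~\ref{lem:one}, \ref{lem:upper} and~\ref{lem:lower}.

The earlier proofs all go through Myerson's theory. The proof in~\cite{CMS10} turns a menu of lotteries into a truthful mechanism for the copies. It then applies a theorem of Chawla, Hartline, Malec and Sivan~\cite{CHMS10}, which rests on ironed virtual values, a prophet inequality, and a reduction from the copies back to one agent. Cai, Devanur and Weinberg~\cite{CDW16} replace the first step by a dual flow and keep the second. Jin and Lu~\cite{JL24} start from the same benchmark and reach the factor $3$ through five transformations to a worst-case instance. Our proof constructs no auxiliary instance, mechanism or dual solution. It measures every term from the same baseline $\tau$, so the baseline is counted only once, and this is why it gives $3$ rather than $4$.

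The upper bound holds even when values can be negative. We may therefore subtract a cost from each value, and this lets us treat many agents one at a time. The resulting bounds on the ratio of randomized to deterministic revenue are as follows.
\begin{center}
\begin{tabular}{lccl}
Setting & \cite{CMS10} & Here & \\ \hline
1. One agent, independent values & $4$ & $3$ & Theorem~\ref{thm:main}\\
2. One agent, additive values & $8$ & $6$ & Theorem~\ref{thm:additive}\\
3. Many agents, matching constraint & $33.75$ & $4$ & Theorem~\ref{thm:multi}\\
4. Many agents, matroid constraint & $40$ & $4$ & Theorem~\ref{thm:multi}
\end{tabular}
\end{center}
Our deterministic mechanisms post prices and are truthful, whereas the factor $40$ in~\cite{CMS10} is for implementation in undominated strategies. The randomized mechanisms need only be Bayesian incentive compatible. We also recover the factor $2$ against Myerson's auction for the copies (Corollary~\ref{cor:copies}), and lower its multi-agent analogue from $5$ to $4$. We are not aware of earlier proofs of our constants in the last three rows.

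\subsubsection*{Related work}

Several ingredients below are known, although we prove everything we use apart from textbook facts about convex functions and matroids. Lemma~\ref{lem:one} is the classical argument that a one-dimensional mechanism is a mixture of posted prices~\cite{Mye81,RZ83}. Separating the favorite item from the rest is the central idea of~\cite{CMS10}. Bounding the second-highest value by treating it as a price resembles the tail estimate of~\cite{CDW16}. Lemma~\ref{lem:lower} is the threshold argument behind the prophet inequality~\cite{SC84,KW12}, written for prices. For regular distributions its prices are the uniform virtual prices of Chawla, Hartline and Kleinberg~\cite{CHK07}, also used in~\cite{CHMS10,JL24}. What we add is Lemma~\ref{lem:upper}, which bounds lottery revenue directly by the two quantities that these prices secure. Our treatment of additive values views the base value as an extra item, as in~\cite{CMS10}, and uses a case split like that of Hart and Nisan~\cite{HN17} for two goods.

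For many agents, Kleinberg and Weinberg~\cite{KW12} gave truthful posted-price mechanisms under matroid constraints, and \cite{CDW16} obtained the factor $24$ for matchings. Alaei~\cite{Ala14} developed a general reduction from many agents to one. Balancing thresholds by a fixed point appears in~\cite{GW19,CCFPW22}. Kalantarzadeh and Pashkovich~\cite{KP26} and MacRury, Nuti and Vondr\'ak~\cite{MNV26} extended it to prophet inequalities for arbitrary matroid intersections. Section~\ref{sec:multi} uses their blocking rule and charging argument, and Lemma~\ref{lem:costs} adapts the potential function of~\cite{MNV26} to profits.

\section{Definitions and problem set-up}

\subsection{Bayesian optimal mechanism design}

A seller offers $m$ items to $n$ risk-neutral agents, each of whom may receive at most one item. Agent $i$ has a random value $v_{ij}\ge0$ for item $j$. We drop the index $i$ when $n=1$. The distributions are known and otherwise arbitrary. The four settings of~\cite{CMS10} are these.
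\begin{description}
\item[Setting 1.] There is one agent, and $v_1,\dots,v_m$ are independent.
\item[Setting 2.] There is one agent, and $v_j=t_0+t_j$ for independent $t_0,\dots,t_m\ge0$.
\item[Setting 3.] All $v_{ij}$ are independent, and item $j$ may go to at most $k_j$ agents.
\item[Setting 4.] All $v_{ij}$ are independent, and the allocated pairs $(i,j)$ must form an independent set of a given matroid.
\end{description}
Setting 3 is the case of Setting 4 in which the matroid is a partition matroid. We discard any pair $(i,j)$ that can never be allocated.

Let $\Rand$ be the supremum of expected revenue over randomized mechanisms that are Bayesian incentive compatible and interim individually rational. Let $\Det$ be the supremum over deterministic mechanisms that are dominant-strategy truthful and individually rational. In the \emph{instance with copies}, each pair $(i,j)$ is a separate bidder with value $v_{ij}$, and the feasible allocations are unchanged. We write $\Cop$ for its optimal revenue. This instance is needed only to state the comparisons with Myerson's auction.

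\subsection{The profit from a posted price}

For a real random variable $X$ and a real cost $z$, define
\[
r_X(z)=\sup_{p>z}\,(p-z)\Pr[X>p]\ \ge 0 .
\]
Approaching a price from below shows that
\begin{equation}\label{eq:price}
(p-z)\Pr[X\ge p]\le r_X(z)\qquad\text{for every real }p .
\end{equation}
The supremum is unchanged if $p$ ranges over all reals, so $r_X$ is a supremum of affine functions with slopes in $[-1,0]$. Hence, if it is finite at one point, it is finite, nonincreasing and continuous everywhere. Also $r_{X-c}(z)=r_X(z+c)$.

If $r_X(0)=\infty$ for one of the variables $v_{ij}$ or $t_j$, then pricing a single item earns unbounded revenue and our results are trivial. So we assume that all these functions are finite. For a fixed $\eps\in(0,1)$, call a price $p>z$ \emph{good for $X$ at cost $z$} if $(p-z)\Pr[X>p]\ge(1-\eps)r_X(z)$. Good prices always exist. Agents facing posted prices may break ties in any way.

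\section{Lotteries and randomized mechanisms}

\subsection{Menus}

A \emph{menu} is a set of options $(q,\pi)\in[0,1]^m\times\mathbb R$ that includes $(0,0)$. An agent of type $x\in\mathbb R^m$ chooses an option $(q(x),\pi(x))$ that attains
\[
u(x)=\sup_{(q,\pi)}\,(q\cdot x-\pi).
\]
The supremum need be attained only at types that occur. It defines a nonnegative convex function on all of $\mathbb R^m$, with slopes in $[0,1]$ along each coordinate. The menu is a \emph{lottery pricing} if every option has $\sum_jq_j\le1$.

Any mechanism counted in $\Rand$ presents each agent with a lottery pricing. For each of her reports, list her allocation probabilities and her payment, averaged over the other agents' values and the mechanism's coins. Then add $(0,0)$. Incentive compatibility and individual rationality say that the option of her true type is a best choice.

\subsection{An upper bound on the revenue of lotteries}

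In this subsection $x_1,\dots,x_m$ are independent real random variables, possibly negative, and $r_j=r_{x_j}$. We write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem:one}
Fix a menu, an index $j$, the other coordinates $x_{-j}$, and a real number $y$. Then
\[
\E_{x_j}\Bigl[\bigl(q_j(x)(x_j-y)-u(x)\bigr)^+\Bigr]\le r_j(y).
\]
\end{lemma}
\begin{proof}
Let $g(s)=u(s,x_{-j})$. Its right derivative $g'$ is nondecreasing and right-continuous, with values in $[0,1]$. So $\mu((a,b])=g'(b)-g'(a)$ defines a measure of mass at most $1$. The agent can keep her option when $x_j$ rises, so $q_j(x)\le g'(x_j)$. As $g(y)\ge0$, for $x_j>y$ we get
\[
q_j(x)(x_j-y)-u(x)\ \le\ \int_y^{x_j}\bigl(g'(x_j)-g'(s)\bigr)\,ds\ =\ \int_{(y,\infty)}(p-y)\,\one[x_j\ge p]\,d\mu(p).
\]
The last integral is always nonnegative, and the left side is nonpositive when $x_j\le y$. So the last integral bounds the positive part of the left side for every $x_j$. By~\eqref{eq:price}, its expectation is at most $r_j(y)$.
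\end{proof}

\begin{lemma}\label{lem:upper}
For every lottery pricing and every $\tau\ge0$, we have $\E[\pi(x)]\le\tau+2\sum_jr_j(\tau)$.
\end{lemma}
\begin{proof}
Let $y_j$ be the largest of $\tau$ and the values $x_k$ with $k\ne j$. Omitting the argument $x$, we claim that the payment $\pi=q\cdot x-u$ satisfies
\begin{equation}\label{eq:pointwise}
q\cdot x-u\ \le\ \tau+\sum_j(y_j-\tau)\,\one[x_j\ge y_j]+\sum_j\bigl(q_j(x_j-y_j)-u\bigr)^+ .
\end{equation}
Every summand is nonnegative. If all values are below $\tau$, the left side is at most $\tau$. Otherwise let $x_j$ be a largest value. Then $x_j\ge y_j\ge0$, and the other items have total probability at most $1-q_j$, so
\begin{equation}\label{eq:favorite}
q\cdot x-u\ \le\ q_jx_j+(1-q_j)y_j-u\ =\ y_j+\bigl(q_j(x_j-y_j)-u\bigr).
\end{equation}
This proves~\eqref{eq:pointwise}. Now condition on $x_{-j}$, which fixes $y_j$. The $j$th term of the first sum has expectation at most $r_j(\tau)$ by~\eqref{eq:price}. The $j$th term of the second has expectation at most $r_j(y_j)\le r_j(\tau)$ by Lemma~\ref{lem:one}.
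\end{proof}

\section{Single-agent setting}

\subsection{Independent values (Setting 1)}

Write $r_j=r_{v_j}$. We show that item prices secure the smaller of the two quantities in Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:lower}
For every $\tau\ge0$, we have $\Det\ge\min\{\tau,\sum_jr_j(\tau)\}$.
\end{lemma}
\begin{proof}
Give each item $j$ a price $p_j$ that is good for $v_j$ at cost $\tau$. Let $\alpha=\Pr[v_j\le p_j\text{ for all }j]$. Some item is sold with probability at least $1-\alpha$. Item $j$ is sold whenever it is the only item whose value exceeds its price. By independence, this has probability at least $\alpha\Pr[v_j>p_j]$. Hence the expected revenue is
\[
\tau\Pr[\text{some item is sold}]+\sum_j(p_j-\tau)\Pr[j\text{ is sold}]\ \ge\ (1-\alpha)\tau+\alpha(1-\eps)\sum_jr_j(\tau).
\]
This is at least $(1-\eps)\min\{\tau,\sum_jr_j(\tau)\}$. Let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
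In Setting 1, $\Rand\le3\,\Det$.
\end{theorem}
\begin{proof}
The function $\sum_jr_j$ is nonnegative, nonincreasing and continuous, so $\sum_jr_j(\tau)=\tau$ for some $\tau\ge0$. Lemma~\ref{lem:upper} gives $\Rand\le3\tau$, and Lemma~\ref{lem:lower} gives $\Det\ge\tau$.
\end{proof}

The comparison with Myerson's auction was not needed for the theorem, but it follows from the same inequality~\eqref{eq:favorite}.

\begin{corollary}\label{cor:copies}
In Setting 1, $\Rand\le2\,\Cop$.
\end{corollary}
\begin{proof}
Take $\tau=0$, and let $v_{(2)}$ be the second-highest value, or $0$ if $m=1$. By~\eqref{eq:favorite} and Lemma~\ref{lem:one},
\[
\Rand\le\E[v_{(2)}]+\sum_j\E[r_j(y_j)].
\]
The Vickrey auction among the copies earns the first term. For the second, offer each copy $j$ a price that is good for $v_j$ at cost $y_j$, say the first such price in an enumeration of the rationals. (This is a variant of Ronen's lookahead auction~\cite{Ron01}.) The price does not depend on $v_j$ and exceeds all other values, so the auction is truthful and serves at most one copy. It earns at least $1-\eps$ times the second term.
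\end{proof}

\subsection{Additive values (Setting 2)}

\begin{theorem}\label{thm:additive}
In Setting 2, $\Rand\le6\,\Det$.
\end{theorem}
\begin{proof}
Throughout, $j$ ranges over $1,\dots,m$. Let $\tau\ge0$ solve $\tau=\sum_jr_{t_j}(\tau)$, and let $\sigma=r_{t_0}(0)$.

A common price $p$ on all items makes a sale whenever $t_0>p$, so $\Det\ge\sigma$. Next, post the prices of Lemma~\ref{lem:lower} for $t_1,\dots,t_m$. The base value adds the same nonnegative amount to the utility of every item. So there is still a sale whenever some $t_j>p_j$, and item $j$ is still sold if it is the only such item. The calculation in that lemma gives $\Det\ge\tau$. It remains to show that $\Rand\le4\tau+2\sigma$.

Give each lottery the extra coordinate $q_0=\sum_jq_j$. This produces a menu for the type $(t_0,\dots,t_m)$, whose coordinates are independent, and the payment is $\pi=q_0t_0+\sum_jq_jt_j-u$. Let $B\ge\tau$ be the right side of~\eqref{eq:pointwise}, with $x=(t_1,\dots,t_m)$ and the present $q_j$ and $u$. The proof of Lemma~\ref{lem:upper}, conditioning on $t_0$ as well, shows that
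\[
\sum_jq_jt_j-u\le B\qquad\text{and}\qquad\E[B]\le3\tau .
\]
Thus $\pi\le t_0+B$. With $w=\max_j(t_j-\tau)^+$, we also have $\pi\le(q_0t_0-u)+\tau+w$. Using the first bound when $t_0<w$ and the second otherwise gives
\[
\pi\ \le\ B+(q_0t_0-u)^++w\,\one[t_0\ge w]+\sum_jt_0\,\one[t_j\ge\tau+t_0].
\]
The second term has expectation at most $\sigma$, by Lemma~\ref{lem:one} with $y=0$. The third has expectation at most $\sigma$, by~\eqref{eq:price} conditioned on $w$. The last sum has expectation at most $\sum_jr_{t_j}(\tau)=\tau$, by~\eqref{eq:price} conditioned on $t_0$. The total is at most $4\tau+2\sigma$.
\end{proof}

\section{Multi-agent setting}\label{sec:multi}

We treat Setting 4, which includes Setting 3. The argument has three steps.
\begin{enumerate}
\item Choose a cost $\tau_i$ for serving agent $i$, and a further cost $c_{ij}$ for using the pair $(i,j)$ in the matroid.
\item Apply Lemma~\ref{lem:upper} to each agent to get $\Rand\le4\sum_i\tau_i$.
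\item Post good prices at these costs, as in Lemma~\ref{lem:lower}, to get $\Det\ge\sum_i\tau_i$.
\end{enumerate}

\subsection{Choosing the costs}

Let $\rk$ be the rank function of the matroid. A set $S$ \emph{spans} a pair $e$ if $\rk(S\cup\{e\})=\rk(S)$. Write $r_e=r_{v_e}$. Given costs $c_e\ge0$, let $c(S)=\sum_{e\in S}c_e$ and $H_s=\{e:c_e>s\}$. Following~\cite{KP26,MNV26}, we say that a set $A$ \emph{blocks} a pair $e$ of cost $s$ if
\[
H_s\cup\{a\in A:c_a=s\}\quad\text{spans }e .
\]
A pair blocked by $A$ is blocked by every superset of $A$.

\begin{lemma}\label{lem:costs}
There are costs $\tau_i,c_{ij}\ge0$ such that, with $\rho_{ij}=r_{ij}(\tau_i+c_{ij})$ and $R=\sum_{i,j}\rho_{ij}$:
\begin{enumerate}
\item[(a)] $\tau_i=\sum_j\rho_{ij}$ for every agent $i$;
\item[(b)] $c(S)\le R$ for every independent set $S$;
\item[(c)] $\sum_{e\text{ blocked by }A}\rho_e\le c(A)$ for every set $A$.
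\end{enumerate}
\end{lemma}
\begin{proof}
Over all $\tau,c\ge0$, minimize the continuous function
\[
\frac12\sum_i\tau_i^2\ +\ \int_0^\infty s\,\rk(H_s)\,ds\ -\ \sum_{i,j}\int_0^{\tau_i+c_{ij}}r_{ij}(z)\,dz .
\]
Every pair has rank one, so the middle term is at least $\frac12\max_ec_e^2$. The subtracted sum grows at most linearly. Hence a minimizer exists. The subtracted sum is continuously differentiable, and its $(i,j)$ term has derivative $\rho_{ij}$ there. Each claim follows from one perturbation of the minimizer.

(a) The partial derivative in $\tau_i$ is $\tau_i-\sum_j\rho_{ij}$. It vanishes if $\tau_i>0$. If $\tau_i=0$ it must be nonnegative, so it vanishes again.

(b) Lower every positive $c_e$ by a small $\delta$. The middle term becomes $\int_0^\infty(s-\delta)^+\rk(H_s)\,ds$, so at $\delta=0$ it falls at rate $\int_0^\infty\rk(H_s)\,ds$. The subtracted sum falls at rate at most $R$. By minimality $\int_0^\infty\rk(H_s)\,ds\le R$. So for independent $S$,
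\[
c(S)=\int_0^\infty|S\cap H_s|\,ds\le\int_0^\infty\rk(H_s)\,ds\le R .
\]

(c) Fix a cost $s$. Let $T$ be the set of pairs of cost $s$ blocked by $A$, and let $A_s=\{a\in A:c_a=s\}$. Raise the costs in $T$ by a small $\delta$. This changes the middle integrand only on $[s,s+\delta)$, where $H_s$ is replaced by $H_s\cup T$. So at $\delta=0$ the middle term rises at rate
\[
s\bigl(\rk(H_s\cup T)-\rk(H_s)\bigr)\le s\bigl(\rk(H_s\cup A_s)-\rk(H_s)\bigr)\le s|A_s|=c(A_s).
\]
The subtracted sum rises at rate $\sum_{e\in T}\rho_e$. By minimality $\sum_{e\in T}\rho_e\le c(A_s)$. Now sum over the distinct costs $s$.
\end{proof}

\subsection{Matching and matroid constraints (Settings 3 and 4)}

Fix the costs given by Lemma~\ref{lem:costs}.

\begin{lemma}\label{lem:multiupper}
$\Rand\le4R$.
\end{lemma}
\begin{proof}
Take the lottery pricing that a mechanism presents to agent $i$. Replace each value $v_{ij}$ by $v_{ij}-c_{ij}$, and each option $(q,\pi)$ by $(q,\pi-\sum_jc_{ij}q_j)$. No utility changes, so the agent's choices remain optimal. Lemma~\ref{lem:upper} and (a) give
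\[
\E\Bigl[\pi_i-\sum_jc_{ij}q_{ij}\Bigr]\le\tau_i+2\sum_j\rho_{ij}=3\tau_i .
\]
Summing over $i$, the expected revenue is at most $3R+\E[c(S)]$, where $S$ is the set of allocated pairs. By (b), this is at most $4R$.
\end{proof}

\begin{lemma}\label{lem:multilower}
$\Det\ge R$ and $\Cop\ge R$.
\end{lemma}
\begin{proof}
Let $p_{ij}$ be good for $v_{ij}$ at cost $\tau_i+c_{ij}$. Visit the agents in a fixed order. Offer agent $i$, at these prices, all pairs $(i,j)$ that are not blocked by the set sold so far, and let her buy at most one. Her offers do not depend on her own values, so this deterministic mechanism is truthful.

Let $A$ be the final set sold. List its pairs by decreasing cost, and pairs of equal cost in order of sale. Each pair was unblocked when sold, so it is not spanned by its predecessors in the list. Hence $A$ is independent and the mechanism is feasible.

For $e=(i,j)$, let $G_e$ be the event that $e$ is offered and that $v_{ik}\le p_{ik}$ for every other offered pair $(i,k)$. This event is independent of $v_e$. If it occurs and $v_e>p_e$, then $e$ is sold. Split each price into the three parts $\tau_i$, $c_e$ and $p_e-\tau_i-c_e>0$. Applying (a) to the first part, (c) to the second, and goodness to the third, the expected revenue is at least
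\[
\sum_{e=(i,j)}\rho_e\Bigl(\Pr[i\text{ is served}]+\Pr[A\text{ blocks }e]+(1-\eps)\Pr[G_e]\Bigr).
\]
One of these three events always occurs. Indeed, if $A$ does not block $e$ then $e$ was offered, and if $i$ then bought nothing, $G_e$ holds. So the revenue is at least $(1-\eps)R$.

In the instance with copies, visit the pairs one at a time. Offer $e=(i,j)$ its price if it is unblocked and no copy of $i$ has been served. The same argument applies, with $G_e$ the event that $e$ receives an offer.
\end{proof}

\begin{theorem}\label{thm:multi}
In Settings 3 and 4, $\Rand\le4\,\Det$ and $\Rand\le4\,\Cop$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:multiupper} and~\ref{lem:multilower}.
\end{proof}

\section{Discussion and open problems}

In all four settings, the bound on randomized mechanisms comes from the pointwise inequality~\eqref{eq:pointwise}, and their incentive constraints enter only through the one-dimensional Lemma~\ref{lem:one}. The argument does not determine the worst-case ratios. In Setting 1 the ratio lies between $1.13$~\cite{CMS10} and $3$. Jin and Lu~\cite{JL24} show that $3$ is tight for uniform virtual prices against the benchmark of~\cite{CMS10,CDW16}, so an improvement is likely to need other prices or a sharper upper bound. It would also be interesting to know whether the factor $3$ holds for additive values, or for many agents.

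\end{document}
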